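\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\wbar}{\overline{w}}
\newcommand{\inner}[2]{\langle#1\,,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title[A short proof of a Szeg\H{o} limit theorem]{A short proof of the Szeg\H{o} limit theorem for singular Berezin-Toeplitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

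\begin{abstract}
We give a short proof of the Szeg\H{o} limit theorem of P\'erez-Esteva and Uribe for Berezin-Toeplitz operators whose multiplier lives on an isotropic or co-isotropic submanifold $\Gamma\subset\bbC^N$. When magnified at a point of $\Gamma$, such an operator acts on coherent states as one step of a Gaussian random walk, and this determines the limit. The proof uses no stationary phase and no determinants, and it applies to $C^1$ submanifolds and continuous amplitudes. As a supplement we rederive the trace asymptotics for products of these operators on an arbitrary smooth submanifold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statements of the main results}

For $k\geq 1$ let $\calB_k\subset L^2(\bbC^N,dL)$ be the Bargmann space of square integrable functions $f(z)e^{-k|z|^2/2}$ with $f$ entire. Here $dL$ is Lebesgue measure. We write $z\wbar=\sum z_j\wbar_j$, and
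\[
z\cdot w=\Re(z\wbar),\qquad \omega(z,w)=\Im(z\wbar)=z\cdot Jw,
\]
where $J$ is multiplication by $\sqrt{-1}$. The space $\calB_k$ has reproducing kernel
\[
\Pi_k(z,\wbar)=\left(\frac k\pi\right)^N e^{k(z\wbar-|z|^2/2-|w|^2/2)}.
\]
Throughout, $\Gamma\subset\bbC^N$ is a submanifold of class $C^1$ and real dimension $d$, with induced measure $d\sigma$.

\begin{definition}
The singular Toeplitz operator with amplitude $a\in L^\infty(\Gamma)$, of compact support, is
\[
T_{ad\sigma}:\calB_k\to\calB_k,\qquad T_{ad\sigma}(\psi)(z)=\int_\Gamma\Pi_k(z,\wbar)\,\psi(w)\,a(w)\,d\sigma(w).
\]
\end{definition}

Let $e^k_w=(\pi/k)^{N/2}\,\Pi_k(\cdot,\wbar)$ be the coherent state at $w$, a unit vector, and let $P^k_w=\inner{\cdot}{e^k_w}\,e^k_w$ be the projection onto it. The definition then reads
\begin{equation}\label{super}
T_{ad\sigma}=\left(\frac k\pi\right)^N\int_\Gamma P^k_w\,a(w)\,d\sigma(w).
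\end{equation}
In particular $T_{ad\sigma}$ is of trace class, and for $a\geq0$ it is a multiple of a quantum mechanical mixed state. Le Floch \cite{LF} has studied such states on compact K\"ahler manifolds.

P\'erez-Esteva and Uribe \cite{PU} found the distribution of the eigenvalues of $T_{ad\sigma}$ as $k\to\infty$. Our purpose is to give a simpler proof of their main result, Theorem \ref{Szego} below. The three theorems that follow are theirs, apart from the weaker regularity assumptions in the first and the third. No result of \cite{PU} is used in our proofs.

\subsection{The norm estimate}
The size of the spectrum is controlled by the following bound.

\begin{theorem}\label{NormEst}
There is a constant $C$, depending only on $\Gamma$ and the support of $a$, such that $\norm{T_{ad\sigma}}\leq C\norm{a}_\infty\,k^{N-d/2}$.
\end{theorem}

\subsection{The trace of a product}
For $w\in\Gamma$ let $K:T_w\Gamma\to T_w\Gamma$ be $J$ followed by orthogonal projection onto $T_w\Gamma$. This is a skew-adjoint contraction. List its non-zero eigenvalues, with multiplicity, as $\pm i\lambda_1,\ldots,\pm i\lambda_r$ with $0<\lambda_\ell\leq1$, and put
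\[
\Delta_n(w)=n^{d/2-r}\prod_{\ell=1}^r\frac{(1+\lambda_\ell)^n-(1-\lambda_\ell)^n}{2\lambda_\ell}.
\]

\begin{theorem}\label{ManyOps}
If $\Gamma$ is smooth and $a_1,\ldots,a_n\in C_0^\infty(\Gamma,\bbC)$, then
\[
\tr(T_{a_1d\sigma}\cdots T_{a_nd\sigma})=\left(\frac k\pi\right)^{Nn}\left(\frac{2\pi}k\right)^{d(n-1)/2}\left(\int_\Gamma\frac{a_1\cdots a_n}{\Delta_n}\,d\sigma+O(1/k)\right).
\]
\end{theorem}

In \cite{PU} the Szeg\H{o} theorem rests on this formula. Our proof does not need it, and we establish it separately at the end of the paper.

\subsection{The Szeg\H{o} limit theorem}
For a real subspace $V\subset\bbC^N$ let $V^\circ=(JV)^\perp$ be its annihilator under $\omega$. One calls $\Gamma$ isotropic if every tangent space $V$ satisfies $V\subset V^\circ$, and co-isotropic if every one satisfies $V^\circ\subset V$. Put $d'=d$ in the first case and $d'=2N-d$ in the second, so that $d'=\dim(V\cap V^\circ)$ in both. The operator
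\[
S_{ad\sigma}=2^{-d'/2}\left(\frac\pi k\right)^{N-d/2}T_{ad\sigma}
\]
is bounded uniformly in $k$, by Theorem \ref{NormEst}. Finally, let $\calO_0$ be the identity, and for $\alpha>0$ let
\[
\calO_{-\alpha}(\varphi)(t)=\frac1{\Gamma(\alpha)}\int_0^t\varphi(s)\log(t/s)^{\alpha-1}\,\frac{ds}s,
\]
where $\Gamma(\alpha)$ is Euler's function. These operators preserve positivity, and the substitution $s=te^{-x}$ gives
\begin{equation}\label{powers}
\calO_{-\alpha}(s^q)(t)=q^{-\alpha}\,t^q\qquad(q>0).
\end{equation}

\begin{theorem}\label{Szego}
Suppose that $\Gamma$ is isotropic or co-isotropic, and that $a\geq0$ is continuous with compact support. Choose $R>0$ so that $[0,R]$ contains the values of $a$ and the spectrum of $S_{ad\sigma}$ for every $k$. If $\varphi(t)=t^pf(t)$ with $p>0$ and $f\in C[0,R]$, then
\begin{equation}\label{limit}
\lim_{k\to\infty}2^{d'/2}\left(\frac\pi k\right)^{d/2}\tr\varphi(S_{ad\sigma})=\int_\Gamma\calO_{-d'/2}(\varphi)(a(w))\,d\sigma(w).
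\end{equation}
\end{theorem}

For smooth $\Gamma$ and $a$ this is \cite[Theorem 1.7]{PU}, whose proof is the only earlier one known to us. Ram\'irez Monta\~no has since obtained an analogue on the unit ball; see the account in \cite[\S1]{CM}.

\subsection{A further result}
The last step of our proof makes no use of symplectic geometry. Combined with Theorem \ref{ManyOps} it gives a limit theorem for every smooth submanifold, which is not stated in \cite{PU}. For $m\in\bbZ_{\geq0}^r$ put
\[
\theta_m(w)=\prod_{\ell=1}^r\frac{(1-\lambda_\ell)^{m_\ell}}{(1+\lambda_\ell)^{m_\ell+1}},\qquad\text{with }0^0=1.
\]

\begin{corollary}\label{General}
Let $\Gamma$ be any smooth submanifold, let $0\leq a\in C_0^\infty(\Gamma)$, and put $\widehat S=2^{-d/2}(\pi/k)^{N-d/2}\,T_{ad\sigma}$. Take $R$ and $\varphi$ as in Theorem \ref{Szego}, with $\widehat S$ in place of $S_{ad\sigma}$. Then
\[
\lim_{k\to\infty}\left(\frac{2\pi}k\right)^{d/2}\tr\varphi(\widehat S)=\int_\Gamma\ \prod_{\ell=1}^r(2\lambda_\ell)\sum_{m\in\bbZ_{\geq0}^r}\calO_{-(d/2-r)}(\varphi)(a\,\theta_m)\,d\sigma.
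\]
\end{corollary}

\subsection{An example}
The idea of the proof can be seen for $\Gamma=\bbR\subset\bbC$, with $k=1$ and the (non-compactly supported) amplitude $a\equiv1$. For real $x$ and $y$ one has $\inner{e^1_x}{e^1_y}=e^{-(x-y)^2/2}$, so
\[
S_{d\sigma}\,e^1_x=\frac1{\sqrt{2\pi}}\int_\bbR e^{-(y-x)^2/2}\,e^1_y\,dy.
\]
Thus $S_{d\sigma}$ moves the center of a coherent state by a standard Gaussian step. After $n$ steps the center has variance $n$, and therefore $\inner{S_{d\sigma}^n\,e^1_0}{e^1_0}=(n+1)^{-1/2}$. By \eqref{powers}, these are the numbers that appear in \eqref{limit} for $\varphi(t)=t^{n+1}$ and $d'=1$. We will show that the same thing happens at each point of $\Gamma$ after magnification by $\sqrt k$.

\bigskip
Section 2 describes this magnification. Theorem \ref{NormEst} is proved in \S3 and Theorem \ref{Szego} in \S4, first for polynomials and then in general. The supplementary \S5 proves Theorem \ref{ManyOps} and Corollary \ref{General}.

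The proof in \cite{PU} applies complex stationary phase along the diagonal of $\Gamma^n$ and evaluates a block Hessian determinant. It also needs a subharmonicity argument for the norm, and a second stationary phase expansion, in a tubular neighborhood, for the small eigenvalues. Here the moments come from the random walk and dominated convergence, and a single covering inequality controls both the norm and the small eigenvalues.

Several ingredients are borrowed. From \cite{PU} we keep the plan of treating polynomials first, and the use of Berezin's inequality \cite{Be} to bound $\tr S_{ad\sigma}^q$ for $q<1$. Lattice estimates like the one in \S3 are standard for Toeplitz operators with measure symbols \cite{IZ}. Rescaling to a flat model is standard for Bergman kernels (see for instance \cite{Bm}), and the fact that translation invariant Toeplitz operators act by convolution appears in \cite{JT}. Computing a trace from local spectral measures is familiar from the theory of graph limits. It is done with coherent states in \cite[Theorem 2.6]{ACM}, for symbols that are functions. There the coherent states are approximate eigenvectors, which is no longer so in our setting when $d'>0$.

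\section{Coherent states and rescaling}

We omit the superscript on $e^k_w$ and $P^k_w$ when $k=1$. The letter $C$ denotes constants independent of $k$. The reproducing property gives
\begin{equation}\label{overlap}
\inner{\psi}{e^k_w}=\left(\frac\pi k\right)^{N/2}\psi(w),\qquad\inner{e^k_w}{e^k_z}=e^{-k|z-w|^2/2+ik\,\omega(z,w)}.
\end{equation}
For a bounded operator $A\geq0$ on $\calB_k$, applying the first identity to $A^{1/2}\psi_j$, with $\{\psi_j\}$ an orthonormal basis, yields
\begin{equation}\label{trace}
\tr A=\left(\frac k\pi\right)^N\int_{\bbC^N}\inner{Ae^k_z}{e^k_z}\,dL(z).
\end{equation}

Our first lemma moves a given point to the origin and makes $k$ equal to one.

\begin{lemma}\label{Unitary}
For each $w\in\bbC^N$ there is a unitary $U_{k,w}:\calB_k\to\calB_1$ such that
\[
U_{k,w}\,P^k_\zeta\,U_{k,w}^{-1}=P_{\sqrt k(\zeta-w)}\qquad\text{for all }\zeta\in\bbC^N.
\]
\end{lemma}

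\begin{proof}
Put $(U\psi)(z)=k^{-N/2}e^{-i\sqrt k\,\omega(z,w)}\,\psi(w+z/\sqrt k)$. This is unitary on $L^2$. It maps $\calB_k$ onto $\calB_1$, because it sends $f(z)e^{-k|z|^2/2}$ to a constant times $f(w+z/\sqrt k)\,e^{-\sqrt k\,z\wbar}e^{-|z|^2/2}$. By \eqref{overlap}, $|\inner{U\psi}{e_{\sqrt k(\zeta-w)}}|=|\inner{\psi}{e^k_\zeta}|$, so the two projections have the same quadratic form.
\end{proof}

The second says that the magnified submanifold tends to its tangent space.

\begin{lemma}\label{Tangent}
Let $a$ be continuous with compact support, $w\in\Gamma$ and $V=T_w\Gamma$. If $F:\bbC^N\to\calB_1$ is continuous and $\norm{F(u)}\leq Ce^{-|u|^2/4}$, then, in the norm of $\calB_1$,
\[
\lim_{k\to\infty}k^{d/2}\int_\Gamma F\big(\sqrt k(\zeta-w)\big)\,a(\zeta)\,d\sigma(\zeta)=a(w)\int_VF(v)\,dv.
\]
\end{lemma}

\begin{proof}
Write a small neighborhood of $w$ in $\Gamma$ as a graph $\{w+v+g(v)\,;\,v\in V,\ |v|<\delta\}$, where $g$ takes values in $V^\perp$, $g(0)=0$ and $dg(0)=0$. On it $a\,d\sigma=b(v)\,dv$, with $b$ bounded and continuous and $b(0)=a(w)$. The rest of the support of $a$ is at positive distance from $w$, so its contribution is exponentially small. The graph contributes
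\[
\int_{|v|<\delta\sqrt k}F\big(v+\sqrt k\,g(v/\sqrt k)\big)\,b(v/\sqrt k)\,dv.
\]
The integrand tends to $a(w)F(v)$, and its norm is at most $Ce^{-|v|^2/4}$ since $g$ is orthogonal to $V$. Dominated convergence applies.
\end{proof}

\section{Proof of the norm estimate}

The following covering inequality will be used here and again in \S\ref{bounding}.

\begin{lemma}\label{Cubes}
Let $X\subset\Gamma$ be compact. For each $k\geq1$ there are points $w_1,\ldots,w_m\in\bbC^N$, with $m\leq Ck^{d/2}$, such that for all $z\in\bbC^N$
\[
k^{d/2}\int_Xe^{-k|z-w|^2/2}\,d\sigma(w)\ \leq\ C\sum_{j=1}^me^{-k|z-w_j|^2/4}\ \leq\ C',
\]
with $C$ and $C'$ independent of $z$ and $k$.
\end{lemma}

\begin{proof}
Divide $\bbC^N$ into a grid of cubes of side $k^{-1/2}$. The set $X$ is covered by finitely many Lipschitz graphs over $d$-dimensional cubes. It therefore meets $O(k^{d/2})$ cubes of the grid, each in a set of $\sigma$-measure $O(k^{-d/2})$. Let the $w_j$ be their centers. For $w$ in the $j$-th cube,
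\[
k|z-w|^2\geq\tfrac12k|z-w_j|^2-k|w-w_j|^2\geq\tfrac12k|z-w_j|^2-\tfrac N2,
\]
which gives the first inequality. The second holds because the $\sqrt k\,w_j$ are distinct points of a translate of $\bbZ^{2N}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{NormEst}]
Let $X$ be the support of $a$, and define $B:L^2(X,d\sigma)\to\calB_k$ by $Bf=\int_Xf(w)\,e^k_w\,d\sigma(w)$. By \eqref{super}, $T_{ad\sigma}=(k/\pi)^NB\,a\,B^*$. The integral kernel of $B^*B$ is $\inner{e^k_w}{e^k_z}$, of modulus $e^{-k|z-w|^2/2}$. Schur's test and Lemma \ref{Cubes} give $\norm B^2\leq Ck^{-d/2}$.
\end{proof}

\section{Proof of the Szeg\H{o} limit theorem}

We assume the hypotheses of Theorem \ref{Szego}, and write $S=S_{ad\sigma}$ and $c=2^{d'/2}\pi^{d/2}$. Then \eqref{super} becomes
\begin{equation}\label{S}
c\,k^{-d/2}\,S=\int_\Gamma P^k_w\,a(w)\,d\sigma(w).
\end{equation}
We must show that $\calF_k(\varphi)\to\calF(\varphi)$, where
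\[
\calF_k(\varphi)=c\,k^{-d/2}\tr\varphi(S),\qquad\calF(\varphi)=\int_\Gamma\calO_{-d'/2}(\varphi)(a(w))\,d\sigma(w).
\]

\subsection{The random walk}
Let $V$ be a tangent space of $\Gamma$ and let $Y=V\cap V^\circ$, a space of dimension $d'$. Denote by $\gamma_n$ the centered Gaussian probability measure on $Y$ with covariance $nI$. (It is the unit mass at the origin if $n=0$ or $Y=0$.) Note that $\gamma_n*\gamma_1=\gamma_{n+1}$.

\begin{lemma}\label{Walk}
For every $x\in Y$,
\[
\frac1c\int_VP_v\,e_x\,dv=\int_Ye_{x+y}\,d\gamma_1(y).
\]
\end{lemma}

\begin{proof}
The orthogonal complement $E$ of $Y$ in $V$ is a complex subspace. Indeed, $E=0$ in the isotropic case, while in the co-isotropic case $V=(JY)^\perp$ and so $E=(Y+JY)^\perp$. Write $v=u+y$ with $u\in E$ and $y\in Y$. Since $\omega(v,x)=0$ and $|v|^2=|u|^2+|y|^2$,
\[
\inner{e_x}{e_v}=e^{-|u|^2/2-|y-x|^2/2},\qquad e_v(z)=e^{z\overline u-|u|^2/2}\,e_y(z).
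\]
Multiplying and integrating,
\[
\int_V(P_ve_x)(z)\,dv=\int_Ee^{z\overline u-|u|^2}\,du\ \int_Ye^{-|y-x|^2/2}\,e_y(z)\,dy.
\]
The function $u\mapsto e^{z\overline u}$ is antiholomorphic on $E$, so by the mean value property the first factor is $\pi^{(d-d')/2}$. The second is $(2\pi)^{d'/2}\int_Ye_{x+y}(z)\,d\gamma_1(y)$, and $\pi^{(d-d')/2}(2\pi)^{d'/2}=c$.
\end{proof}

\subsection{The theorem for polynomials}

\begin{proposition}\label{Poly}
If $\varphi$ is a polynomial with $\varphi(0)=0$, then $\calF_k(\varphi)\to\calF(\varphi)$.
\end{proposition}

\begin{proof}
For $w\in\Gamma$ consider the operator on $\calB_1$
\[
S_{k,w}=U_{k,w}\,S\,U_{k,w}^{-1}=\frac{k^{d/2}}c\int_\Gamma P_{\sqrt k(\zeta-w)}\,a(\zeta)\,d\sigma(\zeta),
\]
whose norm is at most $R$. By \eqref{S} and Lemma \ref{Unitary}, for $n\geq0$,
\begin{equation}\label{local}
\calF_k(t^{n+1})=\int_\Gamma\tr(P^k_wS^n)\,a(w)\,d\sigma(w)=\int_\Gamma\inner{S_{k,w}^n\,e_0}{e_0}\,a(w)\,d\sigma(w).
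\end{equation}

Fix $w$ and take $V=T_w\Gamma$. For $x\in Y$ the function $F(u)=P_ue_x$ has norm $e^{-|u-x|^2/2}\leq e^{|x|^2/2}e^{-|u|^2/4}$. Lemmas \ref{Tangent} and \ref{Walk} therefore give the norm convergence
\[
S_{k,w}\,e_x\ \longrightarrow\ a(w)\int_Ye_{x+y}\,d\gamma_1(y).
\]
Put $\psi_n=\int_Ye_x\,d\gamma_n(x)$. Integrating the last limit against $\gamma_n$, by bounded convergence, we get $S_{k,w}\psi_n\to a(w)\psi_{n+1}$. As $\psi_0=e_0$ and $\norm{S_{k,w}}\leq R$, induction gives $S_{k,w}^n\,e_0\to a(w)^n\psi_n$. Hence
\[
\inner{S_{k,w}^n\,e_0}{e_0}\ \longrightarrow\ a(w)^n\int_Ye^{-|x|^2/2}\,d\gamma_n(x)=\frac{a(w)^n}{(n+1)^{d'/2}}.
\]
The left side is bounded by $R^n$, so we may pass to the limit in \eqref{local}. The result is $(n+1)^{-d'/2}\int_\Gamma a^{n+1}\,d\sigma$, which equals $\calF(t^{n+1})$ by \eqref{powers}.
\end{proof}

\subsection{Bounding the small eigenvalues}\label{bounding}

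\begin{lemma}\label{Small}
If $0<q<1$, then $\tr S^q\leq C_q\,k^{d/2}$.
\end{lemma}

\begin{proof}
Apply Jensen's inequality to the spectral measure of $S$ at the unit vector $e^k_z$. Then use \eqref{S}, Lemma \ref{Cubes} and the subadditivity of $t^q$:
\[
\inner{S^qe^k_z}{e^k_z}\leq\inner{Se^k_z}{e^k_z}^q=\left(\frac{k^{d/2}}c\int_\Gamma e^{-k|z-w|^2}a(w)\,d\sigma(w)\right)^q\leq C\sum_{j=1}^me^{-qk|z-w_j|^2/4}.
\]
By \eqref{trace}, $\tr S^q\leq C\,m\,(4/q)^N$, and $m\leq Ck^{d/2}$.
\end{proof}

\subsection{End of the proof of Theorem \ref{Szego}}\label{endproof}
Fix $0<q<\min(p,1)$ and let $\epsilon>0$. Choose $0<\delta<R$ so that $|\varphi(t)|\leq\epsilon t^q$ on $[0,\delta]$. By Weierstrass' theorem there is a polynomial $\rho$ within $\epsilon R^{q-1}$ of the continuous function $\varphi(t)/\max(t,\delta)$ on $[0,R]$. Then
\[
|\varphi(t)-t\rho(t)|\leq2\epsilon\,t^q\qquad(0\leq t\leq R).
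\]
The functionals $\calF_k$ and $\calF$ are positive. Moreover $\calF_k(t^q)$ is bounded in $k$ by Lemma \ref{Small}, and $\calF(t^q)$ is finite by \eqref{powers}. So $\calF_k(\varphi)$ and $\calF(\varphi)$ are well defined, and Proposition \ref{Poly}, applied to $t\rho(t)$, gives
\[
\limsup_{k\to\infty}|\calF_k(\varphi)-\calF(\varphi)|\leq2\epsilon\Big(\sup_k\calF_k(t^q)+\calF(t^q)\Big).
\]
Since $\epsilon$ is arbitrary, the theorem is proved.\hfill$\square$

\section{Arbitrary submanifolds}

In this section $\Gamma$ is smooth and otherwise unrestricted. We use the same rescaling as before. A parity argument gives the remainder $O(1/k)$, and the determinant comes from a scalar version of the recursion in the appendix of \cite{PU}.

\subsection{Proof of Theorem \ref{ManyOps}}
The case $n=1$ follows from \eqref{super}, so let $n\geq2$. By \eqref{super} we must integrate $\tr(P^k_{\zeta_1}\cdots P^k_{\zeta_n})\prod a_j(\zeta_j)$ over $\Gamma^n$. Fix $w=\zeta_n$, let $V=T_w\Gamma$, and put $u_j=\sqrt k(\zeta_j-w)$ and $u_0=u_n=0$. Lemma \ref{Unitary} and \eqref{overlap} give
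\[
\tr(P^k_{\zeta_1}\cdots P^k_{\zeta_n})=e^{-Q(u)},\qquad Q(u)=\sum_{j=0}^{n-1}\Big(\tfrac12|u_j-u_{j+1}|^2-i\,\omega(u_j,u_{j+1})\Big).
\]
Here $Q$ is a quadratic form in $u=(u_1,\ldots,u_{n-1})$, and $\Re Q(u)\geq\kappa|u|^2$ for some $\kappa>0$.

At an exponentially small cost we may thus insert smooth cutoffs that confine each $\zeta_j$ to a small ball about $w$, of radius independent of $w$. In that ball the supports of the $a_j$ lie on a graph $w+v+g_w(v)$, as in Lemma \ref{Tangent}. We extend $g_w:V\to V^\perp$ to a smooth function of compact support. With $h=k^{-1/2}$ we obtain
\[
\tr(T_{a_1d\sigma}\cdots T_{a_nd\sigma})=\left(\frac k\pi\right)^{Nn}h^{d(n-1)}\int_\Gamma a_n(w)\,I_w(h)\,d\sigma(w)+O(k^{-\infty}),
\]
\[
I_w(h)=\int_{V^{n-1}}e^{-Q(v+h^{-1}g_w(hv))}\,b_w(hv)\,dv.
\]
In this formula $g_w$ acts on each component of $v$. The function $b_w\in C_0^\infty(V^{n-1})$ collects the amplitudes, cutoffs and Jacobians, and $b_w(0)=\prod_{j<n}a_j(w)$. By compactness, $g_w$, $b_w$ and each of their derivatives are bounded uniformly for $w$ in the support of $a_n$.

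The function $h^{-1}g_w(hv)=\int_0^1dg_w(shv)\,v\,ds$ is smooth in $h\in\bbR$, is orthogonal to $V^{n-1}$, and vanishes at $h=0$. So the integrand of $I_w$ and its first two $h$-derivatives are bounded by a fixed polynomial in $|v|$ times $e^{-\kappa|v|^2}$. The substitution $v\mapsto-v$ shows that $I_w$ is even. Therefore, uniformly in $w$,
\[
I_w(h)=I_w(0)+O(h^2)=b_w(0)\int_{V^{n-1}}e^{-Q(v)}\,dv+O(1/k).
\]

It remains to evaluate this Gaussian integral. On $V$ we have $\omega(v,v')=v\cdot Kv'$. In an orthonormal basis, $2Q$ thus has a complex symmetric block tridiagonal matrix $M$, with $2I$ on the diagonal, $-(I+iK)$ above it and $-(I-iK)$ below it. Diagonalizing the Hermitian matrix $iK$ gives $\det M=\prod_\lambda D_{n-1}(\lambda)$, a product over its $d$ eigenvalues, where
\[
D_0=1,\qquad D_1=2,\qquad D_j=2D_{j-1}-(1-\lambda^2)D_{j-2}.
\]
The solution is
\[
D_{n-1}(\lambda)=\frac{(1+\lambda)^n-(1-\lambda)^n}{2\lambda},\qquad D_{n-1}(0)=n,
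\]
which is even and positive for real $\lambda$. Hence $\det M=\Delta_n^2$. If $K$ is replaced by $sK$, $0\leq s\leq1$, then $\Re M$ is unchanged and $\det M$ stays positive. By continuity from $s=0$, the positive square root is the correct one in the Gaussian formula, and
\[
\int_{V^{n-1}}e^{-Q(v)}\,dv=\frac{(2\pi)^{d(n-1)/2}}{\Delta_n}.
\]
This proves the theorem.\hfill$\square$

\subsection{Proof of Corollary \ref{General}}
Now let $\calF_k(\varphi)=(2\pi/k)^{d/2}\tr\varphi(\widehat S)$, and let $\calF(\varphi)$ be the asserted limit. Both functionals are positive. Using \eqref{powers} and summing $r$ geometric series, we find
\[
\calF(t^q)=\int_\Gamma\frac{a^q}{\Delta_q}\,d\sigma\qquad(q>0),
\]
where $\Delta_q$ is given by the same formula as $\Delta_n$. Theorem \ref{ManyOps} thus gives $\calF_k(t^n)\to\calF(t^n)$ for all integers $n\geq1$. For $0<q<1$ the number $\calF(t^q)$ is finite, because $(1+\lambda)^q-(1-\lambda)^q\geq q\lambda$ on $[0,1]$. Finally $\calF_k(t^q)$ is bounded, since the proof of Lemma \ref{Small} is valid for any $\Gamma$. These are the only facts used in \S\ref{endproof}, and that argument completes the proof.\hfill$\square$

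\end{document}
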